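\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Weil's classes in low codimension]{Weil's classes and the cosine transform in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Weil's classes $\K_n(j)$ of symmetric convex bodies in $\R^n$ whose $j$-th projection function is the cosine transform of a positive measure on the Grassmannian. For $k\le n-2$ and $k<j(n-k)$ we prove that $\K_n(j)\subset\K_n(k)$ only if $j$ divides $k$. This determines the inclusions with $k<2j$ in every dimension. It follows that the classes form a chain exactly when $n\le4$, and that no nontrivial link of the chain holds in any dimension. The main tool is a lifting theorem, which turns identities between scalar functions into relations modulo the kernel of the cosine transform.
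\end{abstract}
\maketitle

\section{Introduction}

Let $Gr_{n,j}$ be the Grassmannian of $j$-dimensional subspaces of $\R^n$, each represented up to sign by a unit $j$-vector. The cosine transform of a finite signed measure $\mu$ on $Gr_{n,j}$ is the function
\[
T\mu(E)=\int_{Gr_{n,j}}|\langle E,F\rangle|\,d\mu(F).
\]
For $1\le j\le n-1$ we write $\K_n(j)$ for the class of origin-symmetric compact convex sets $K\subset\R^n$ whose orthogonal projections satisfy
\begin{equation}
\vol_j(K|E)=T\mu(E),\quad E\in Gr_{n,j},\quad\text{for some }\mu\ge0. \label{=K}
\end{equation}
These classes were introduced by Weil \cite{Weil}. The class $\K_n(1)$ consists of the zonoids, while $\K_n(n-1)$ contains all symmetric bodies by Cauchy's projection formula. One has the elementary inclusions
\begin{equation}
\K_n(j)\subset\K_n(k)\quad\text{if }j\mid k\text{ or }k=n-1; \label{=easy}
\end{equation}
see Lemma \ref{ideal}. The classes thus interpolate between zonoids and symmetric bodies, and the problem is whether they increase with $j$ in a given dimension $n$. Our first result says that for most triples $(n,j,k)$ there is no inclusion beyond (\ref{=easy}).

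\begin{theorem}\label{ThA}
Suppose that $k\le n-2$ and $k<j(n-k)$. Then $\K_n(j)\subset\K_n(k)$ if and only if $j$ divides $k$.
\end{theorem}

The bodies required for this are produced in Theorem \ref{Th:main}. If $k<2j$ then the second hypothesis follows from the first, so they exist already in the least possible dimension $n=k+2$. This settles the problem in every dimension.

\begin{theorem}\label{ThB}
For $k<2j$ we have $\K_n(j)\subset\K_n(k)$ if and only if $k=j$ or $k=n-1$. In particular $\K_n(j)\not\subset\K_n(j+1)$ for $2\le j\le n-3$, and
\[
\K_n(1)\subset\K_n(2)\subset\cdots\subset\K_n(n-1)
\]
holds if and only if $n\le4$.
\end{theorem}

We do not decide the cases where $j\nmid k$ and $j(n-k)\le k\le n-2$. For given $n$ these are $O(n\log n)$ of the $(n-1)^2$ pairs $(j,k)$, and the first of them is $(n,j,k)=(7,2,5)$.

Background on Weil's classes can be found in \cite{GW1,GW2,Sch}. They enter the lower dimensional Shephard problem \cite{GZ} and the integral geometry of normed spaces \cite{SW}. Related hierarchies are studied in \cite{DS} for projection bodies and in \cite{Mil,Yas} for intersection bodies. The case $k<j$ of Theorem \ref{ThA} is elementary, but we know of no published example with $j<k$ in which the inclusion fails. One difficulty is that $T$ has a large kernel for $2\le j\le n-2$ \cite{AB}, so that the measure in (\ref{=K}) is far from unique.

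Our proof borrows several ideas. The product of measures in section \ref{sec-Z} is that of the projection generating measures of \cite{GW2} and of the zonoid algebra \cite{BBLM}. The role of the $j$-th power of the radius of a body of revolution goes back to Firey \cite{Fir}; see also \cite{BHO}. The obstruction we use is a fiber body in the sense of \cite{BS,MM}. The device of adding one variable at a time to raise a fractional exponent is modelled on the theory of fractional Hadamard powers \cite{FH}.

The plan of the paper is the following. Section \ref{sec-Z} sets up a calculus of measures on Grassmannians and a class of $O(p)$-invariant support functions on $\R^p\times\R^m$. Section \ref{sec-L} contains the lifting theorem, Theorem \ref{Th:lift}. In section \ref{sec-G} we construct the function to which it will be applied, and in section \ref{sec-W} we deduce Theorems \ref{ThA} and \ref{ThB}.

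Let us indicate how the argument goes. An $O(p)$-invariant body $K$ has a \emph{profile} $r(z)$, a function on $\R^m$ which records the radii of its spherical orbits. For $m>1$ the power $r^j$ does not determine the $j$-th projection function. We show, however, that the missing part is equivalent modulo $\ker T$ to a measure carried by subspaces that meet $\R^m$, and that the lines of intersection can be kept close to a fixed plane $\R^2\subset\R^m$. This part can be absorbed by adding to $K$ a large zonoid generated by such lines. Thus $K$ lies in $\K_n(j)$ if $r^j$ is positive in a suitable sense, and if $r$ itself is positive on the hyperplanes $v^\perp$, $v\in\R^2$.

On the other hand, if $K\in\K_n(k)$ then a certain fiber body of $K$ is a zonoid. Away from $\R^2$ its generating measure depends only on $r^k$, and it does not see the large summand. It remains to find a positive function $r^j$ whose power $k/j$ is not positive. We start from an exponent between $0$ and $1$, and raise the exponent by one with each new variable.

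\section{Zonoids and Grassmannians}\label{sec-Z}

\subsection{Products of measures}

We multiply finite signed measures on the Grassmannians by integrating the rule
\[
\delta_F\,\delta_{F'}=|F\wedge F'|\,\delta_{F+F'}.
\]
The product is commutative and associative, and it preserves positivity. We write $\mu\equiv\mu'$ if $T\mu=T\mu'$, and $\mu=O(\mu')$ if $|\mu|\le C\mu'$ for some constant $C$. For a unit vector $v$ we denote by $[v]$ the point mass at the line $\R v$.

A measure $\nu$ on $Gr_{n,1}$ \emph{generates} the function $h(y)=\int|\langle u,y\rangle|\,d\nu(u)$. We shall use three standard facts; see \cite[Sect. 3.5 and 5.3]{Sch}.
\begin{enumerate}
\item[(Z1)] The function $h$ determines $\nu$, and it is the support function of a zonoid if and only if $\nu\ge0$.
\item[(Z2)] An even function $h\in C^{n+4}(S^{n-1})$ is generated by a measure with a continuous density, and the density depends continuously on $h$ in the uniform norm.
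\item[(Z3)] If $\nu_i$ generates the support function of $K_i$, then the mixed volume of $K_1|E,\ldots,K_j|E$ is $\frac{2^j}{j!}T(\nu_1\cdots\nu_j)(E)$.
\end{enumerate}
If $\nu$ generates $h$, then the restriction of $h$ to $v^\perp$ is generated by a measure $\nu^v$, obtained by projecting along $v$. Clearly
\begin{equation}
[v]\,\nu_1\cdots\nu_i=[v]\,\nu_1^v\cdots\nu_i^v. \label{=proj}
\end{equation}

\begin{lemma}\label{ideal}
If $\mu\equiv0$ then $\mu\mu'\equiv0$. Moreover $\K_n(i)\cap\K_n(j)\subset\K_n(i+j)$ for $i+j<n$.
\end{lemma}

\begin{proof}
We have $|\langle E,F\wedge F'\rangle|=|\langle E',F\rangle|$, where the contraction $E'$ of $E$ with $F'$ is decomposable of norm at most $1$. Hence $\sup|T(\mu\mu')|\le\|\mu'\|\sup|T\mu|$, which gives the first assertion. Suppose that $\mu,\mu'\ge0$ represent the $i$-th and $j$-th projection functions of $K$. Approximate $K$ by symmetric bodies with smooth support functions, generated by $\nu_s$. Let $s\to\infty$ and then $t\to\infty$ in $T(\nu_s^i\nu_t^j)$. By (Z3) and the last estimate, $\vol_{i+j}(K|\cdot)$ is a positive multiple of $T(\mu\mu')$.
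\end{proof}

We need a way to recognize the kernel of $T$ in degree two. We identify vectors with $1$-forms, and multiply symmetric tensors by the bilinear rule
\[
(u\otimes u)\wedge(u'\otimes u')=(u\wedge u')\otimes(u\wedge u').
\]
To a measure $\mu$ on $Gr_{n,2}$ we attach the tensor-valued measure on $\R^n$
\[
\Theta(\mu)=\int(F\otimes F)\,\mathcal{L}_{F^\perp}\,d\mu(F),
\]
where $\mathcal{L}_{F^\perp}$ is Lebesgue measure on $F^\perp$.

\begin{lemma}\label{stress}
The map $\Theta$ has the following properties.
\begin{enumerate}
\item If $\Theta(\mu)=0$ then $\mu\equiv0$.
\item Contracting the second factor of $\Theta(\mu)$ with a constant bivector gives a $2$-form that is closed in the sense of distributions.
\item If $h,h'$ are generated by $\nu,\nu'$ with continuous densities, then on $\R^n\setminus0$ we have $\Theta(\nu\nu')=\frac14D^2h\wedge D^2h'$. If instead $\nu'$ has a continuous density on the lines of $v^\perp$, then $\Theta([v]\nu')=\frac12\delta(\langle v,y\rangle)\,(v\otimes v)\wedge D^2h'$.
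\end{enumerate}
\end{lemma}

\begin{proof}
The projection $F^\perp\to E^\perp$ has Jacobian $|\langle E,F\rangle|$. So the image of $\langle\Theta(\mu),E\otimes E\rangle$ under the projection onto $E^\perp$ is $T\mu(E)\mathcal{L}_{E^\perp}$, which proves (1). For independent $u,u'$ we have
\[
\Theta([u][u'])=\delta(\langle u,y\rangle)\,\delta(\langle u',y\rangle)\,(u\wedge u')\otimes(u\wedge u').
\]
The form $\delta(\langle u,y\rangle)\delta(\langle u',y\rangle)\,u\wedge u'$ is closed, whence (2). Part (3) follows by integration, since $D^2|\langle u,y\rangle|=2\delta(\langle u,y\rangle)\,u\otimes u$.
\end{proof}

\subsection{Profiles}

We write points of $\R^n=\R^p\times\R^m$ as $(x,z)$, where $p\ge2$. Let $f$ be a bounded, continuous, even function on $\R^m$ with $f(z)-f(0)=O(|z|^{3/2})$. We define
\begin{gather*}
H_f(z)=f(0)+\int_0^1\frac{f(0)-f(tz)}{t^2}\,dt,\qquad
\Phi f(z)=\int_0^\infty\frac{f(0)-f(tz)}{t^2}\,dt,\\
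h_f(x,z)=|x|\,H_f(z/|x|),
\end{gather*}
and we call $f$ the \emph{profile} of $h_f$. The function $H_f$ is the unique solution of $H-z\cdot\nabla H=f$ with $H(z)-H(0)=o(|z|)$. Also
\begin{equation}
H_f(z)=\Phi f(z)+\int_1^\infty f(tz)\,t^{-2}dt, \label{=inf}
\end{equation}
so $h_f$ extends continuously by $h_f(0,z)=\Phi f(z)$. The construction commutes with linear substitutions in $z$ and with restriction to subspaces. For a quadratic form $Q\ge0$ on $\R^m$ we put
\[
e_Q=(1+Q)^{-1/2},\qquad\text{so that}\quad h_{e_Q}(x,z)=(|x|^2+Q(z))^{1/2}.
\]
In particular $e=e_{|z|^2}$ is the profile of the unit ball.

We write $f=O^\infty(|z|^s)$ if $|\partial^\gamma f(z)|\le C_\gamma|z|^{s-|\gamma|}$ for $0<|z|\le1$ and all $\gamma$.

\begin{definition}
Let $\B$ be the Fr\'echet algebra of even functions $f$ on $\R^m$, smooth away from $0$, such that $f-f(0)=O^\infty(|z|^{3/2})$ and such that, for $|z|\ge1$, $f$ is a smooth function of $(z/|z|,|z|^{-2})\in S^{m-1}\times[0,1]$. We set $\Sy=e\B$.
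\end{definition}

Let $f\in\Sy$. By (\ref{=inf}) the function $h_f$ is smooth where $z\ne0$. If $f$ is also smooth at $0$ then $h_f$ is smooth on $\R^n\setminus0$. The Hessian $U_f=D^2H_f$ satisfies
\begin{equation}
U_f(z)=-\int_0^1(D^2f)(tz)\,dt,\qquad U_fz=-\nabla f,\qquad U_f=O^\infty(|z|^{-1/2}), \label{=U}
\end{equation}
and for $|z|\ge1$ its entries have the same form as the elements of $\Sy$, again by (\ref{=inf}). On $\mathcal{O}=\{x\ne0,\ z\ne0\}$ we put $\xi=x/|x|$ and $\zeta=z/|x|$. If $\Pi$ is the projection onto $\R^p\cap\xi^\perp$, then
\begin{equation}
D^2h_f=|x|^{-1}f(\zeta)\,\Pi+|x|\sum\nolimits_{s,t}U_f(\zeta)_{st}\,d\zeta_s\otimes d\zeta_t. \label{=Hess}
\end{equation}

All these functions are dominated by a single zonoid, whose profile is
\[
d(z)=\sum\nolimits_{s\ge0}2^{-3s/2}e(2^sz).
\]
Splitting the sum at $2^s|z|=1$ shows that $d\in\Sy$.

\begin{lemma}\label{dom}
For $f\in\Sy$ the function $h_f$ is generated by an absolutely continuous measure $\nu_f$, and $|\nu_f|\le\|f\|_{\Sy}\,\nu_d$ for a continuous seminorm $\|\cdot\|_{\Sy}$. The formulas of Lemma \ref{stress}(3) hold on $\mathcal{O}$ for these measures.
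\end{lemma}

\begin{proof}
A dyadic partition of unity applied to $f-f(0)$ gives
\[
f(z)=f_*(z)+\sum\nolimits_{s\ge0}2^{-3s/2}f_s(2^sz).
\]
Here $f_*\in\Sy$ is smooth, and the $f_s$ are supported in $\frac12\le|z|\le2$ and bounded in $C^\infty$ by seminorms of $f$. By (Z2), $Ce\pm f_*$ and $Ce\pm f_s$ are profiles of zonoids, where $C$ is a seminorm of $f$. Dilating and summing, we find that $2Cd\pm f$ are profiles of zonoids. The corresponding series of measures converges in total variation, and by (\ref{=U}) and (\ref{=Hess}) the series of Hessians converges locally uniformly on $\mathcal{O}$. This gives the last assertion.
\end{proof}

\section{The lifting theorem}\label{sec-L}

In this section $m\ge3$. We fix a smooth even function $\chi\ge0$ on $S^{m-1}$ which does not vanish identically on any hyperplane, and we put
\[
\nu_Z=\int_{S^{m-1}}\chi(v)[v]\,dv.
\]
This measure generates the support function $h_Z(z)$ of a zonoid $Z\subset\R^m$. The Hessian
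\[
D^2h_Z(z)=\frac{2}{|z|}\int_{S^{m-1}\cap z^\perp}v\otimes v\,\chi(v)\,dv
\]
is positive definite on $z^\perp$. The key step is the following relation in degree two.

\begin{proposition}\label{rel}
If $f_1,\ldots,f_4\in\Sy$ and $f_1f_2=f_3f_4$, then
\[
\nu_{f_1}\nu_{f_2}-\nu_{f_3}\nu_{f_4}\equiv\mu\quad\text{for some }\mu=O(\nu_Z\nu_d).
\]
\end{proposition}

\begin{proof}
Consider the matrix function
\[
\Omega=f_1U_{f_2}+f_2U_{f_1}-f_3U_{f_4}-f_4U_{f_3}.
\]
By (\ref{=U}) we have $\Omega z=-\nabla(f_1f_2-f_3f_4)=0$. Put $\bar f_i=f_i-f_i(0)$ and
\[
b=f_1(0)\bar f_2+f_2(0)\bar f_1-f_3(0)\bar f_4-f_4(0)\bar f_3=\bar f_3\bar f_4-\bar f_1\bar f_2 .
\]
Then $b=O^\infty(|z|^3)$, and so $\Omega=U_b+O^\infty(|z|)=O^\infty(|z|)$. It follows that the entries of $|z|\Omega$ lie in $\Sy$ and vanish at $0$.

The function $\chi$ is positive on an open part of $S^{m-1}\cap z^\perp$. Hence the operator
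\[
Y\longmapsto2\int_{S^{m-1}\cap z^\perp}\langle Yv,v\rangle\,v\otimes v\,\chi(v)\,dv
\]
on symmetric tensors over $z^\perp$ is positive definite, and it depends smoothly on $z/|z|$. Let $Y(z)$ be the preimage of $|z|\Omega(z)$. For $v\in S^{m-1}$ and $z\perp v$ we put $f_v(z)=\langle Y(z)v,v\rangle$. The $f_v$ are bounded in the spaces $\Sy$ of the hyperplanes $\R^m\cap v^\perp$. Lemma \ref{dom}, applied in $v^\perp$, gives measures with $|\nu_{f_v}|\le C\nu_d^v$ uniformly in $v$. By (\ref{=proj}) the measure
\[
\mu=\int_{S^{m-1}}\chi(v)\,[v]\,\nu_{f_v}\,dv
\]
is $O(\nu_Z\nu_d)$. We shall prove that $\Theta=\Theta(\nu_{f_1}\nu_{f_2}-\nu_{f_3}\nu_{f_4}-\mu)$ vanishes.

We compute $\Theta$ on $\mathcal{O}$ from Lemma \ref{stress}(3) and (\ref{=Hess}), noting that $v=|x|\sum v_s\,d\zeta_s$ where $z\perp v$. The terms in $\Pi\wedge\Pi$ cancel since $f_1f_2=f_3f_4$. The terms with one factor $\Pi$ cancel by the choice of $Y$. There remains
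\[
\Theta=|x|^2\sum\nolimits_{I,J}\omega_{IJ}(\zeta)\,d\zeta_I\otimes d\zeta_J,
\]
where $I,J$ run over pairs of indices, $d\zeta_{st}=d\zeta_s\wedge d\zeta_t$, and $\omega_{IJ}=\omega_{JI}$ is smooth for $\zeta\neq0$. As $\zeta\to0$ the two products contribute $O(|\zeta|^{-1})$ to $\omega_{IJ}$ by (\ref{=U}), and $\mu$ contributes $|\zeta|^{-1}O(|\zeta|^{-1/2})$. Thus
\begin{equation}
\omega_{IJ}(\zeta)=O(|\zeta|^{-3/2}). \label{=om}
\end{equation}

Put $\omega_J=\sum_I\omega_{IJ}d\zeta_I$, with $\omega_{ts}=-\omega_{st}$. We apply Lemma \ref{stress}(2) twice. The bivector $\partial_{z_s}\wedge\partial_{z_t}$ shows that $\omega_{st}$ is closed. The bivector $\partial_{x_1}\wedge\partial_{z_t}$ shows that $\xi_1\sum_s\zeta_s\omega_{st}$ is closed. Since $p\ge2$, the form $d\xi_1$ is generically independent of the $d\zeta_s$, and therefore $\sum_s\zeta_s\omega_{st}=0$. By the symmetry of $\omega_{IJ}$ this says that each $\omega_J$ is annihilated by contraction with the Euler field. By Cartan's formula $\omega_J$ is then invariant under dilations, so its coefficients are homogeneous of degree $-2$. Now (\ref{=om}) gives $\Theta=0$ on $\mathcal{O}$.

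Since $m\ge3$, the complement of $\mathcal{O}$ is a null set for $\mathcal{L}_{F^\perp}$ unless $p=2$ and $F=\R^p$. None of our measures has an atom at this plane. Hence $\Theta=0$, and Lemma \ref{stress}(1) applies.
\end{proof}

We can now produce bodies in $\K_n(j)$. Fix $\eta>0$ and put $a=e_{\eta^2|z|^2}$.

\begin{theorem}\label{Th:lift}
Let $2\le j\le n-1$, and let $r,P\in\Sy$ be smooth and positive. Suppose that
\begin{enumerate}
\item $r^j=a^{j-1}P$, and $\nu_P$ has a strictly positive density;
\item $\nu_r^v\ge0$ for all $v\in\supp\chi$.
\end{enumerate}
Then for every small $\varepsilon>0$ there is $\Lambda>0$ such that $h_{r+\varepsilon d}+\Lambda h_Z$ is the support function of a body in $\K_n(j)$ with interior points.
\end{theorem}

\begin{proof}
Put $f=r+\varepsilon d$ and $P_\varepsilon=f^j/a^{j-1}$. We first show that $\nu_{P_\varepsilon}\ge0$. With $\varphi=(r/a)^{j-1}\in\B$ we have $P_\varepsilon=P+j\varepsilon\varphi d+O(\varepsilon^2)$ in $\Sy$. Since $\varphi-\varphi(0)=O^\infty(|z|^2)$, the series
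\[
(\varphi-\varphi(0))\,d=\sum\nolimits_{s\ge0}2^{-3s/2}(\varphi(z)-\varphi(0))\,e(2^sz)
\]
converges in $\Sy$, and its terms are smooth. We apply Lemma \ref{dom} to a tail and (Z2) to the other terms, and get $\nu_{\varphi d}\ge\frac12\varphi(0)\nu_d-C\nu_P$. Thus
\[
\nu_{P_\varepsilon}\ge(1-jC\varepsilon)\nu_P+\left(\tfrac12j\varphi(0)\varepsilon-C'\varepsilon^2\right)\nu_d\ge0
\]
for small $\varepsilon$. We fix such an $\varepsilon$.

Next we check convexity. By (\ref{=Hess}) we must show that $U=U_f+\Lambda D^2h_Z\ge0$. Put $w=\min(|z|^{3/2},|z|^{-1})$. Each $z$ is orthogonal to some $v\in\supp\chi$, and $h_r$ is convex on $v^\perp$ by (2). Hence
\[
\langle Uz,z\rangle\ge\varepsilon\langle U_dz,z\rangle=-\varepsilon\,z\cdot\nabla d\ge cw
\]
with $c>0$, as one sees from a single term of the series for $d$. For $z'\perp z$ we have by (\ref{=U})
\[
|\langle Uz,z'\rangle|\le Cw|z'|/|z|,\qquad\langle Uz',z'\rangle\ge(c\Lambda-C)|z'|^2/|z|.
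\]
As $w\le|z|$, it follows that $U\ge0$ for large $\Lambda$. The complement of $\mathcal{O}$ has codimension at least two, so $h=h_f+\Lambda h_Z$ is convex on a dense set of segments, and hence on $\R^n$. By symmetry $h(x,z)\ge\max(h(x,0),h(0,z))$, which is positive away from the origin.

Finally we apply Proposition \ref{rel} to the identities
\[
f\cdot(f^i/a^{i-1})=a\cdot(f^{i+1}/a^i),\quad1\le i<j.
\]
By Lemmas \ref{ideal} and \ref{dom} we obtain
\[
\nu_f^j\equiv\nu_a^{j-1}\nu_{P_\varepsilon}+\mu,\qquad|\mu|\le C\nu_Z\nu_d^{j-1},
\]
with $C$ independent of $\Lambda$. By (2) we have $\nu_f^v\ge\varepsilon\nu_d^v$ on $\supp\chi$, so (\ref{=proj}) gives $\nu_Z\nu_f^i\ge\varepsilon^i\nu_Z\nu_d^i$ for all $i\ge0$. Therefore
\[
(\nu_f+\Lambda\nu_Z)^j-\nu_f^j\ge j\Lambda\varepsilon^{j-1}\nu_Z\nu_d^{j-1}.
\]
For large $\Lambda$ the right side exceeds $|\mu|$. Then $(\nu_f+\Lambda\nu_Z)^j$ is equivalent to a positive measure, and the theorem follows from (Z3).
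\end{proof}

\section{Mixtures of Gaussians}\label{sec-G}

In this section we construct the profile, the result being Theorem \ref{Th:prof}. We fix $j\ge2$ and a non-integer $\alpha>1$, and we set
\[
m=\lfloor\alpha\rfloor+2,\qquad\theta=\alpha-\lfloor\alpha\rfloor .
\]
We write $\R^2\subset\R^m$ for the plane of the first two coordinates.

\subsection{Positivity}

For a subspace $V\subset\R^m$ we say that $f\succeq0$ on $V$ if $|x|H_f(z/|x|)$ is the support function of a zonoid in $\R^n\times V$. Here $x$ ranges over $\R^n$ rather than $\R^p$; the extra coordinates will be used in section \ref{sec-W}. We omit $V$ if $V=\R^m$. We put $g_Q=\exp(-Q)$.

\begin{lemma}\label{pos}
There is a constant $c_0$ such that the following hold for every quadratic form $Q\ge0$ on a subspace of $\R^m$.
\begin{enumerate}
\item $e_Q\succeq0$, and $g_Q\succeq0$ if $Q$ has rank one.
\item $c_0e_Q\pm g_Q\succeq0$.
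\item If $\ell$ is a linear form with $\ell^2\le Q$, then $(1+R^2)^{1/2}e_{Q+R^2\ell^2}-e_Q\succeq0$ for all $R\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a standard Gaussian vector in $\R^n$, and consider
\[
\sqrt{\pi/2}\ \mathbb{E}\,|\langle u,x\rangle+\langle b,z\rangle|.
\]
For constant $b$, differentiation in $|x|$ shows that the profile is $\exp(-\langle b,z\rangle^2/2)$. If $b$ is an independent centered Gaussian vector with covariance $Q$, the profile is $e_Q$. This proves (1). In (3) the forms $Q\le Q+R^2\ell^2$ have the same kernel, and modulo this kernel the ratio of their determinants is at most $1+R^2$. Comparing the two Gaussian densities gives (3).

For (2) a linear substitution reduces us to the finitely many cases $Q=|z|^2$ on $\R^i$, $i\le m$. Then $h_{g_Q}$ is smooth away from the origin by (\ref{=inf}), and (Z2) applies.
\end{proof}

For $\lambda\in[0,\infty)^m$ let $Q_\lambda=\sum\lambda_iz_i^2$. We denote by $\A$ the Banach algebra of functions
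\[
f=\int g_{Q_\lambda}\,d\sigma_f(\lambda),\qquad\|f\|=\int(1+|\lambda|)^{n+4}\,d|\sigma_f|(\lambda)<\infty,
\]
in which the product corresponds to convolution of the signed measures $\sigma_f$. The norm bounds all derivatives of $f$ of order at most $2n+8$, uniformly on $\R^m$. The relation $\succeq$ is preserved under limits in $\A$. Let $\A_i$ be the subalgebra of functions of $z_1,\ldots,z_i$. Since
\begin{equation}
e_Q=\pi^{-1/2}\int_0^\infty g_{sQ}\,s^{-1/2}\exp(-s)\,ds, \label{=gam}
\end{equation}
we can define a map $\D:\A\to\A$ by
\[
\D f=c_0\int e_{Q_\lambda}\,d|\sigma_f|(\lambda).
\]
It preserves each $\A_i$ and has a Lipschitz constant $c_1\ge c_0$. By Lemma \ref{pos}(2) we have $\D f\pm f\succeq0$.

Let $\A^+$ be the convex cone generated by $g_{z_1^2}$, $g_{z_2^2}$ and the image of $\D$. Its elements are $\succeq0$. We put
\[
N(X)=(1+X)^{1/j}-1-X/j,
\]
and choose $\varepsilon_0\in(0,1)$ so that $N$ has Lipschitz constant at most $1/(2jc_1)$ on the ball $\|X\|\le\varepsilon_0$.

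\begin{definition}
An element $X\in\A^+$ is \emph{admissible} if $\|X\|<\varepsilon_0$ and if $(1+X)^{1/j}\succeq0$ on $v^\perp$ for every unit vector $v\in\R^2$.
\end{definition}

Small errors in the last condition can be corrected.

\begin{lemma}\label{corr}
Let $X,f\in\A_i$ with $\|X\|+2jc_1\|f\|<\varepsilon_0$. Then there is $Y\in\A^+\cap\A_i$ with $\|Y\|\le2jc_1\|f\|$ and
\[
(1+X+Y)^{1/j}-(1+X)^{1/j}-f\succeq0.
\]
\end{lemma}

\begin{proof}
Put $E(Y)=N(X+Y)-N(X)-f$. The map $Y\mapsto j\D E(Y)$ is a contraction of the ball of radius $2jc_1\|f\|$ in $\A_i$. At its fixed point the expression in question is $Y/j+E(Y)=\D E(Y)+E(Y)$.
\end{proof}

\subsection{A linear functional}

We fix a nonzero smooth even function $\vartheta\ge0$ on $S^{m-1}$ whose support misses the coordinate hyperplanes. By (Z2) it is generated by a continuous density $\tilde\vartheta$. We define
\[
\psi(h)=\int_{S^{m-1}}h\,\tilde\vartheta,\qquad\tau(f)=\psi(\Phi f).
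\]
If $h$ is generated by $\nu$ then $\psi(h)=\int\vartheta\,d\nu$. Thus $\psi\ge0$ on the support functions of zonoids.

We have $\Phi g_Q=\sqrt{\pi Q}$. If some $\lambda_i$ is zero, then $\sqrt{Q_\lambda}$ is generated by a measure on a coordinate hyperplane. Hence $\tau$ \emph{vanishes on the elements of $\A$ that are independent of one of the variables}. If all $\lambda_i$ are positive, then $\sqrt{Q_\lambda}$ is generated by a constant multiple of the density
\[
(\lambda_1\cdots\lambda_m)^{-1/2}\Big(\sum u_i^2/\lambda_i\Big)^{-(m+1)/2},
\]
as one sees by writing a Gaussian integral in polar coordinates. Consequently, with $\lambda_*=\min\lambda_i$,
\begin{equation}
0<\tau(g_{Q_\lambda})\le C\lambda_*^{3/2}(\lambda_1\lambda_2)^{-1/2}\le C\lambda_*^{1/2}. \label{=tau}
\end{equation}
In particular $\tau$ is continuous on $\A$. For $2\le i\le m$ we put
\[
E_i=e_{z_{i+1}^2}\cdots e_{z_m^2},\qquad E_m=1.
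\]

\begin{lemma}\label{base}
There is an admissible $X\in\A_2$ with $\tau((1+X)^\theta E_2)<0$.
\end{lemma}

\begin{proof}
Put $A=g_{z_1^2}+g_{z_2^2}$ and $B=e_{2z_1^2}+e_{2z_2^2}$. Let $v\in\R^2$ be a unit vector. On $v^\perp$ we have $z_1^2+z_2^2=\ell^2$ for a linear form $\ell$, and one of $2z_1^2,2z_2^2$ equals $(1+R^2)\ell^2$ with $0\le R\le1$. Since $A^2=g_{2z_1^2}+g_{2z_2^2}+2g_{\ell^2}$ there, Lemma \ref{pos} gives $4c_0B-A^2\succeq0$ on $v^\perp$. For $X_t=tA+2c_0t^2B$ we have
\[
(1+X_t)^{1/j}=1+\frac tjA+\frac{t^2}{2j}\left(4c_0B-\frac{j-1}{j}A^2\right)+O(t^3),
\]
and the terms displayed are $\succeq0$ on every such $v^\perp$. For small $t>0$, Lemma \ref{corr} now gives an admissible $X=X_t+O(t^3)$ in $\A_2$. Up to order $t^2$, only one term of $(1+X)^\theta$ depends on both $z_1$ and $z_2$. Hence
\[
\tau((1+X)^\theta E_2)=\theta(\theta-1)t^2\,\tau(g_{z_1^2+z_2^2}E_2)+O(t^3).
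\]
This is negative for small $t$, by (\ref{=gam}) and (\ref{=tau}).
\end{proof}

We next raise the exponent.

\begin{lemma}\label{step}
Let $3\le i\le m$ and $\beta>0$. Suppose that $X\in\A_{i-1}$ is admissible and $\tau((1+X)^\beta E_{i-1})<0$. Then there is an admissible $X'\in\A_i$ with $\tau((1+X')^{\beta+1}E_i)<0$.
\end{lemma}

\begin{proof}
Put $F=(1+X)^\beta E_i$ and $L=(1+X)^{1/j-1}-1=jN'(X)$. Both are independent of $z_i$, and $\|L\|\le1/(2c_1)$. By (\ref{=tau}) and dominated convergence we can fix $\kappa>0$ such that
\[
\tau(FG)<0,\qquad G=e_{z_i^2+\kappa(z_1^2+z_2^2)}.
\]
The measure $\sigma_{LG}$ is carried by $\{\lambda_1,\lambda_2\ge\kappa\lambda_i\}$. For $R\ge1$ we define
\begin{gather*}
Y_0=c_0(1+R^2)^{1/2}\int e_{Q_\lambda+R^2\kappa\lambda_i(z_1^2+z_2^2)}\,d|\sigma_{LG}|(\lambda),\\
Y_{s+1}=\D(LY_s),\qquad Y=\sum\nolimits_{s\ge0}Y_s.
\end{gather*}
Since $\|Y_{s+1}\|\le\frac12\|Y_s\|$, we have $Y\in\A^+\cap\A_i$. Let $v\in\R^2$ be a unit vector. By Lemma \ref{pos}(2) and (3) we have $LG+Y_0\succeq0$ on $v^\perp$. Therefore
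\begin{equation}
(1+L)(G+Y)=G+(LG+Y_0)+\sum\nolimits_{s\ge0}(LY_s+Y_{s+1})\succeq0\quad\text{on }v^\perp. \label{=lin}
\end{equation}

We claim that $\tau(FY)\to0$ as $R\to\infty$. The cone $\{\lambda_1,\lambda_2\ge R^2\kappa\lambda_i\}$ is stable under adding nonnegative vectors with $\lambda_i=0$. So it carries the measures of all the $Y_s$ and of $FY$. Put $|f|_i=\int\lambda_i^{1/2}d|\sigma_f|$. Then $|Y_0|_i=O(R)$, and by (\ref{=gam}) we have $|Y_{s+1}|_i\le c_0\|L\|\,|Y_s|_i\le\frac12|Y_s|_i$. Now (\ref{=tau}) gives
\[
|\tau(FY)|\le\frac{C}{R^2\kappa}\,|FY|_i\le\frac{2C}{R^2\kappa}\,\|F\|\,|Y_0|_i=O(R^{-1}),
\]
as claimed. We fix $R$ so that $\tau(F(G+Y))<0$.

For $X_t=X+t(G+Y)$ we have
\[
(1+X_t)^{1/j}=(1+X)^{1/j}+\frac tj(1+L)(G+Y)+O(t^2).
\]
By (\ref{=lin}) and Lemma \ref{corr}, for small $t>0$ there is an admissible $X'=X_t+O(t^2)$ in $\A_i$. Since $(1+X)^{\beta+1}E_i$ is independent of $z_i$, we get
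\[
\tau((1+X')^{\beta+1}E_i)=(\beta+1)\,t\,\tau(F(G+Y))+O(t^2),
\]
which is negative for small $t$.
\end{proof}

\begin{theorem}\label{Th:prof}
There are $X\in\A^+$ with $\|X\|<\varepsilon_0$ and $\delta>0$ such that $\tau((1+X)^\alpha)<0$ and
\[
(1+X)^{1/j}-\delta e\succeq0\quad\text{on }v^\perp\text{ for every unit vector }v\in\R^2.
\]
\end{theorem}

\begin{proof}
We have $\alpha=\theta+m-2$. Lemma \ref{base} and $m-2$ applications of Lemma \ref{step} give an admissible $X$ with $\tau((1+X)^\alpha)<0$. We then apply Lemma \ref{corr} with $f=\delta e$ and $\delta$ small.
\end{proof}

\section{Inclusions between Weil's classes}\label{sec-W}

It remains to relate $\tau$ to the class $\K_n(k)$. Suppose that $p\ge k-1$. For $K\subset\R^p\times\R^m$ and $z\in\R^m$, let $V_K(z)$ be the $k$-dimensional volume of the image of $K$ under
\[
(x,z')\longmapsto(x_1,\ldots,x_{k-1},\langle z',z\rangle).
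\]

\begin{lemma}\label{fiber}
If $K\in\K_n(k)$ then $V_K$ is the support function of a zonoid. If $k\ge2$ and $K$ has the support function $h_f+\Lambda h_Z$ with $f\in\Sy$, then $V_K$ is a positive multiple of
\[
\Phi(f^k)+k\Lambda f(0)^{k-1}h_Z.
\]
\end{lemma}

\begin{proof}
Let $E_0$ be the span of the first $k-1$ coordinate vectors. If $\mu\ge0$ represents the $k$-th projection function of $K$, then $V_K(z)=\int|\langle E_0\wedge z,F\rangle|\,d\mu(F)$. The integrand is the absolute value of a linear form in $z$, which proves the first assertion.

In the second case the image of $K$ is a body of revolution. Put $H(t)=H_f(tz)+\Lambda th_Z(z)$ for $t>0$. The boundary point with normal $(\xi,t)$, $|\xi|=1$, has radius $f(tz)$ and height $H'(t)$. We have $H'(0+)=\Lambda h_Z(z)$ and $tH''(t)=-\frac{d}{dt}f(tz)$. Up to a constant factor the volume is therefore
\[
\Lambda f(0)^{k-1}h_Z(z)-\frac1k\int_0^\infty\frac{d}{dt}\left(f(tz)^k\right)\frac{dt}{t},
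\]
and an integration by parts gives the result.
\end{proof}

\begin{theorem}\label{Th:main}
Suppose that $j<k$, $j\nmid k$ and $n\ge k+\lceil k/j\rceil$. Then there is a body with interior points that lies in $\K_n(j)$ but not in $\K_n(k)$.
\end{theorem}

\begin{proof}
We take $\alpha=k/j$, $m=\lceil\alpha\rceil+1$ and $p=n-m$. Then $m\ge3$ and $p\ge k-1\ge2$. Let $X$ and $\delta$ be as in Theorem \ref{Th:prof}, and put $r_0=(1+X)^{1/j}$.

We first pass from $\A$ to $\Sy$. For $\eta>0$ we put $a=e_{\eta^2|z|^2}$ and
\[
f^\eta(z)=a(z)f(a(z)z),\qquad\text{so that}\quad h_{f^\eta}(x,z)=h_f((x,\eta z),z).
\]
Here $(x,\eta z)\in\R^n$. Hence if $f\succeq0$ on $V$, then $h_{f^\eta}$ is the support function of a zonoid in $\R^p\times V$. We set
\[
r=r_0^\eta,\qquad P=(1+X)^\eta=a+X^\eta,\qquad\text{so that}\quad r^j=a^{j-1}P.
\]
As $\eta\to0$ we have $r\to r_0$ pointwise, and $|r(z)-r(0)|\le C\min(1,|z|^2)$ uniformly in $\eta$. By dominated convergence we can fix $\eta$ such that $\tau(r^k)<0$.

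Both $a$ and $e^\eta$ are profiles of nondegenerate ellipsoids. Therefore the density of $\nu_P$ has a positive lower bound, and so have the densities of $\nu_r^v\ge\delta\nu_{e^\eta}^v$ for unit vectors $v\in\R^2$. Now we truncate to a compact set the positive measure that represents $X$ as an element of $\A^+$. This makes $X$ smooth, keeps it in $\A^+$, and changes it arbitrarily little in $\A$. Then $r$ and $P$ are smooth positive elements of $\Sy$, while $h_r$ changes arbitrarily little in $C^{n+4}(S^{n-1})$. By (Z2) the strict inequalities persist. By (Z2) again, $\nu_r^v\ge0$ for all $v$ in a neighborhood $\mathcal{U}\subset S^{m-1}$ of the unit circle of $\R^2$.

This circle lies in the hyperplane $z_3=0$, so we may assume that $\mathcal{U}$ misses $\supp\vartheta$. We choose a smooth even $\chi\ge0$ supported in $\mathcal{U}$ and positive on the circle. Every hyperplane meets the circle, so Theorem \ref{Th:lift} applies. It gives a body $K\in\K_n(j)$ with support function $h_f+\Lambda h_Z$, $f=r+\varepsilon d$, and we take $\varepsilon$ so small that $\tau(f^k)<0$. Since $\psi(h_Z)=\int\vartheta\chi=0$, Lemma \ref{fiber} gives $\psi(V_K)<0$. Thus $V_K$ is not the support function of a zonoid, and $K\notin\K_n(k)$.
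\end{proof}

We can now prove Theorems \ref{ThA} and \ref{ThB}.

\begin{proof}
If $j\mid k$ then the inclusion holds by Lemma \ref{ideal}. If $j<k$ and $j\nmid k$, then $k<j(n-k)$ is equivalent to $n\ge k+\lceil k/j\rceil$, and Theorem \ref{Th:main} applies.

If $k<j$, let $K\subset\R^{k+2}\subset\R^n$ be the product of a $(k-1)$-dimensional cube and an octahedron. It lies in a subspace of dimension $j+1$, so $K\in\K_n(j)$ by Cauchy's formula. But $V_K$ is a multiple of the support function of the octahedron, which is not a zonoid. By the first part of Lemma \ref{fiber}, $K\notin\K_n(k)$. This proves Theorem \ref{ThA}.

If $k<2j$ and $k\le n-2$ then $k<j(n-k)$, and $j\mid k$ only for $k=j$. So Theorem \ref{ThB} follows from Theorem \ref{ThA} and (\ref{=easy}).
\end{proof}

\begin{remark}
(Crofton formulas.) Let $\R^n$ carry the norm whose unit ball is the polar of $K$. The density of the $j$-dimensional Holmes--Thompson area is a constant multiple of $\vol_j(K|\cdot)$. Thus $K\in\K_n(j)$ says that this area is given by a Crofton formula with a positive translation invariant measure on the flats of codimension $j$; see \cite{SW}. By Theorem \ref{Th:main} there is a five-dimensional normed space with such a formula for surfaces but not for three-dimensional submanifolds. By (\ref{=easy}) there is no such space of smaller dimension.
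\end{remark}

\end{document}
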